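\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}[1]{\mathbf{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal Analyticity Criteria for Repulsive Multi-body Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
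A gas with a repulsive multi-body potential of range $R$ is shown to have analytic pressure at all activities $0\le\lambda<e/B_R$, where $B_R$ is the volume of a ball of radius $R$. This is $e^2$ times the bound of Helmuth, Pappik and Perkins, and the constant $e$ is optimal in the generality considered. For potentials with no interactions among fewer than $k$ particles, we find the optimal zero-free domain as $k\to\infty$: it is the interior of the Szeg\H{o} curve, dilated by $k/B_R$. Both proofs explore a discretized gas in an adaptively chosen order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A gas of repelling particles has no phase transition when its activity is small, and it is a classical problem to say how small. For pair potentials, the answer in terms of the temperedness constant $C_\phi$ has two parts. The partition function has no zeros in the disk $|\lambda|<1/(eC_\phi)$ \cite{Gro,Rue}. Positive activities behave better: Michelen and Perkins \cite{MP} proved that the pressure is analytic on $[0,e/C_\phi)$.

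For multi-body potentials, Helmuth, Pappik and Perkins \cite{HPP} established the first part, with the volume $B_R$ of the interaction ball in place of $C_\phi$. They raised the problem of reaching further along the positive axis. They also asked whether a gas that only forbids $k$-fold overlaps of spheres has a larger domain of analyticity than ordinary hard spheres.

This paper solves the first problem with the best possible constant. It also determines how the guaranteed domain of analyticity grows with the number of particles needed to interact, which answers the second question, for disks, when $k$ is large.

\subsection{Models and main results}\label{sec:results}

For now let $\X=\R^d$ with Lebesgue measure $\nu$; Section~\ref{sec:setting} describes the general setting. A \emph{repulsive potential} is a sequence $\phi=(\phi_m)_{m\ge1}$ of symmetric measurable functions $\phi_m\colon\X^m\to[0,\infty]$. For $\Lambda\subseteq\X$ of finite volume and $\lambda\in\C$, put
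\[
Z_{\Lambda,\phi}(\lambda)=\sum_{m\ge0}\frac{\lambda^m}{m!}\int_{\Lambda^m}e^{-H(\V x)}\,\nu^m(\mathrm d\V x),
\qquad H(\V x)=\sum_{\emptyset\ne S\subseteq[m]}\phi_{|S|}(\V x_S).
\]
The potential has \emph{range} $R$ if it vanishes on tuples of diameter greater than $R$. It has \emph{minimum arity at least $k$} if $\phi_m=0$ for $2\le m<k$.

Call a symmetric measurable function $J\colon\X^2\to[0,1]$ a \emph{majorant} of $\phi$ if $J\ge1-e^{-\phi_2}$, and $J(x_i,x_j)=1$ whenever $i\neq j$, $m\ge3$ and $\phi_m(x_1,\dots,x_m)\ne0$. Define
\[
C_\phi=\inf_J\,\sup_x\int_\X J(x,y)\,\nu(\mathrm dy),
\]
the infimum being over majorants. For pair potentials this is the temperedness constant. For potentials of range $R$ we have $C_\phi\le B_R$, so the reader may take $C=B_R$ below.

Let $\D(x,r)$ be the open disk with center $x$ and radius $r$, and let
\[
\cU=\D(0,1/e)\cup\bigcup_{0<x<e}\D\bigl(x,\,10^{-5}(1-x/e)^2x\bigr).
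\]
This is a complex neighborhood of the interval $(-1/e,e)$.

\begin{theorem}\label{thm:main}
Let $\phi$ be repulsive with $C_\phi\le C$, where $0<C<\infty$. Then $Z_{\Lambda,\phi}(\lambda)\ne0$ whenever $C\lambda\in\cU$. Moreover, for each compact $K\subset\cU$ there is a constant $M$, independent of $\phi$, $C$ and $\Lambda$, such that
\[
|\log Z_{\Lambda,\phi}(\lambda)|\le M\,\nu(\Lambda)/C\qquad\text{whenever }C\lambda\in K.
\]
\end{theorem}

Here $\log Z$ is the analytic branch vanishing at $0$. By Vitali's theorem, if the pressure $\lim_{\Lambda\uparrow\X}\nu(\Lambda)^{-1}\log Z_{\Lambda,\phi}(\lambda)$ exists at positive activities, then it is analytic on $[0,e/C_\phi)$.

The second result involves the interior of the Szeg\H{o} curve,
\[
\cS=\{\zeta\in\C : |\zeta|<1,\ |\zeta e^{1-\zeta}|<1\}.
\]
This set contains $[0,1)$ and the disk $\D(0,r_0)$, where $r_0=0.278\ldots$ solves $r_0e^{1+r_0}=1$.

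\begin{theorem}\label{thm:arity}
For each $0<s<1$ there is a $k_0$ with the following property. If $k\ge k_0$, then Theorem~\ref{thm:main} holds for potentials of minimum arity at least $k$ with $\cU$ replaced by the dilate $sk\,\cS$.
\end{theorem}

Both theorems are sharp in the general setting. Zeros can approach $e/C$ and $-1/(eC)$, and for large $k$ there are zeros near every point of the boundary of $(k/C)\cS$, on the scale $k/C$. See Proposition~\ref{prop:sharp}.

\begin{example}
In the $k$-body hard sphere gas, $\phi_k=\infty$ on tuples contained in a ball of radius $r$, and all other terms vanish. Thus $C_\phi\le B_{2r}$. For every $k$ the pressure is analytic on $[0,e/B_{2r})$. As $k\to\infty$ it is analytic for $0\le\lambda<(1-o(1))k/B_{2r}$ and for $|\lambda|<(r_0-o(1))k/B_{2r}$, uniformly in the dimension.

For $k=2$ the Mayer series has radius of convergence at most $1/B_{2r}$ \cite{Gro}, \cite[Section~4.5]{Rue}. So once $k$ exceeds an absolute constant, $k$-body hard spheres have a strictly larger disk of analyticity than ordinary hard spheres.
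\end{example}

\subsection{Discussion and Comparison with Existing Results}

\subsubsection{Prior results}
The closest result is that of \cite{HPP}, which gives the disk $|\lambda|<1/(eB_R)$ and improves Moraal's \cite{Mor} by a factor of two. Theorem~\ref{thm:main} contains this disk and extends the positive interval by a factor of $e^2$. It also allows a pair term of infinite range, and drops the smoothness assumption on $\nu$ made in \cite{HPP}.

For pair potentials, Theorem~\ref{thm:main} reduces to the bound of \cite{MP}. G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite{GJ+} recently went far beyond that bound for hard spheres and other pair potentials in $\R^d$. Their criterion uses the spectrum of the particular pair interaction, rather than $C_\phi$ alone.

For lattice gases, zero-free regions with multi-body interactions are due to Galvin, McKinley, Perkins, Sarantis and Tetali \cite{Gal}, Bencs and Buys \cite{BB}, and Neumann \cite{Neu}. In particular, \cite{BB} reaches the optimal positive threshold in terms of the number of hyperedges at a vertex. These criteria degenerate in the continuum limit. There, a vertex with $\Delta$ neighbors has activity of order $1/\Delta$, but may lie in order $\Delta^{k-1}$ hyperedges of size $k$. The lattice estimates below depend only on the number of neighbors.

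\subsubsection{Proof techniques}
We first replace the gas by a hard-core model on a random hypergraph. This extends a discretization of pair potentials due to Friedrich, G\"obel, Katzmann, Krejca and Pappik \cite{FG+}.

A direct analysis of the hypertree recursion behind \cite{HPP} meets an obstacle. With $B_R=1$, three-body terms can produce the map $\rho\mapsto\lambda e^{-\rho^2/2}$, whose fixed point loses stability already at $\lambda=\sqrt e$.

For Theorem~\ref{thm:main} we instead regard a density as the probability of a decreasing event, and evaluate that probability by revealing one vertex at a time. The main point is that some vertex can always be chosen whose occupation either lowers the probability or raises it only slightly (Lemma~\ref{lem:select}). A concave function then bounds the accumulated error. Selecting an element by the sign of its correlation with a monotone event recalls an argument of Feder and Mihail \cite{FM}. Comparing a complex activity with a nearby real one follows \cite{PR,LSS}.

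For Theorem~\ref{thm:arity} we combine inclusion--exclusion with an exploration that finds nearly $k$ particles for each volume $C$ that it reveals. The sets to be revealed are encoded by bounded fingerprints, an idea from the container method of Kleitman and Winston \cite{KW}.

\subsubsection{Further discussion}
It is suggested in \cite{HPP} that a large minimum arity cannot improve the general bound. The examples given there have fixed $k$ and zeros of modulus $O(\log B_R/B_R)$ with $B_R\to\infty$, so they are compatible with Theorem~\ref{thm:arity}.

By Theorem~\ref{thm:main}, multi-body potentials and pair potentials have the same guaranteed interval of real activities. One might expect the complex domains to agree too. They do for hypergraphs and graphs of large degree \cite{BB}; the limiting domain is described in \cite{BBP}. In the continuum this is false, already for three-body terms: see Proposition~\ref{prop:sharp}(3).

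We do not determine the full complex domain for a fixed minimum arity. Also, $C_\phi$ ignores the strength of the terms with three or more particles, so the question about soft spheres in \cite{HPP} remains open. So does the comparison of three-body with two-body hard spheres.

\section{General setting and definitions}\label{sec:setting}

From now on $(\X,\nu)$ is any measure space and $0<\nu(\Lambda)<\infty$. Theorems~\ref{thm:main} and~\ref{thm:arity} hold in this generality. When $\X$ is a metric space with its Borel sets, $B_R$ denotes the supremum of the volumes of closed balls of radius $R$.

\subsection{Hypergraphs and Pinnings}
A hypergraph $G$ consists of a finite vertex set $V$ and a family of nonempty subsets of $V$, called edges. Let $N[v]$ be the union of $\{v\}$ and all edges containing $v$. The \emph{width} of $G$ is $\max_v|N[v]|$. A set $S\subseteq V$ is \emph{independent} if it contains no edge, and $Z_G(z)=\sum_{S\text{ independent}}z^{|S|}$. When $Z_G(z)\neq0$, let $\Prob_G$ be the (possibly complex) measure giving weight $z^{|S|}/Z_G(z)$ to each independent set $S$. Write $q_v=\Prob_G(v\in S)$.

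The hypergraph $G-v$ is obtained by deleting $v$ and all edges containing it. If $\{v\}$ is an edge, then $Z_G=Z_{G-v}$ and $q_v=0$. Otherwise let $G/v$ be obtained by removing $v$ from $V$ and from each edge. Neither operation increases the width. Conditioning on $v\notin S$ or on $v\in S$ gives $\Prob_{G-v}$ or $\Prob_{G/v}$, respectively. Provided the denominators are nonzero,
\begin{equation}\label{eq:ratio}
Z_G=Z_{G-v}(1+\rho),\qquad q_v=\frac{\rho}{1+\rho},\qquad\text{where }\rho=z\,\frac{Z_{G/v}}{Z_{G-v}}.
\end{equation}

\subsection{Discretization}
The next lemma reduces both theorems to statements about hypergraphs. Its proof is in Appendix~\ref{apx:transfer}.

\begin{lemma}\label{lem:transfer}
Let $k\ge2$ and let $\Omega\subseteq\C$ be open. Suppose each point of $\Omega$ has a neighborhood on which $Z_G(\zeta/\Delta)\neq0$ for all large real $\Delta$ and all hypergraphs $G$ of width at most $\Delta$ whose edges have size at least $k$. Let $\phi$ be repulsive with minimum arity at least $k$ and $C_\phi\le C$. Then $Z_{\Lambda,\phi}(\lambda)\ne0$ whenever $C\lambda\in\Omega$. For pair potentials, the hypothesis is needed only for graphs.

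If $\Omega$ is also bounded and star-shaped about $0$, then the bound on $\log Z_{\Lambda,\phi}$ in Theorem~\ref{thm:main} holds with $\Omega$ in place of $\cU$.
\end{lemma}

\section{A contraction estimate for occupation probabilities}\label{sec:real}

Most of this section is devoted to the following proposition.

\begin{proposition}\label{prop:real}
Let $0<a<1$, $\eta=(1-a)/100$, $\Delta\ge1/\eta$ and $z=a^2e/\Delta$. If $|z'-z|\le\eta^2z$, then $Z_G(z')\ne0$ for every hypergraph $G$ of width at most $\Delta$.
\end{proposition}

Fix these parameters and put $h=a/\Delta$, so that $h\le\eta\le1/100$ and $z=aeh$. Unprimed quantities refer to the positive activity $z$, and primed ones to $z'$. Define
\begin{gather*}
\omega(q)=\min(q,h)-qh=\min\bigl(q(1-h),\,h(1-q)\bigr),\\
E_m=(1-h)^m,\qquad \Psi_m(p)=hmp-(p-E_m)_+.
\end{gather*}
The function $\Psi_m$ is concave. We prove the following statement by induction on $n$.

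\smallskip
\noindent$(\mathsf H_n)$\quad \emph{Every $G$ of width at most $\Delta$ on at most $n$ vertices has $Z_G(z')\ne0$ and $|q_v'-q_v|\le\eta\,\omega(q_v)$ for all $v$.}
\smallskip

\subsubsection*{Choosing a Vertex}
Let $A\subseteq V$ with $|A|=m\le\Delta$, and let $\cD$ be a family of subsets of $A$ that is closed under taking subsets. Put
\[
p=\Prob_G(S\cap A\in\cD),\qquad p(w)=\Prob_G(S\cap A\in\cD\mid w\in S),
\]
with the convention that $p(w)=0$ if $q_w=0$.

\begin{lemma}\label{lem:select}
If $m\ge1$, then some $w\in A$ satisfies $p(w)-p\le(p-E_{m-1})_+$.
\end{lemma}

\begin{proof}
We may assume that $p(w)>p$ for every $w\in A$. Then $\cD$ contains all subsets of $A$ of size at most one. Let $N=|S\cap A|$ and let $c$ be the indicator of $S\cap A\in\cD$. We have $\E[cN]=\sum_{w\in A}q_wp(w)>p\,\E N$. Since $N\ge2$ when $c=0$,
\[
(1-p)\E N>\E[(1-c)N]\ge2(1-p).
\]
Hence $\E N>2$. For the vertex $w$ minimizing $p(w)$, it follows that
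\[
2(p(w)-p)\le\E[cN]-p\,\E N\le2p-\E[c(4-N)].
\]
It remains to show that $\E[c(4-N)]\ge2E_{m-1}$.

Put $\tau=hm\le1$ and $x=e\tau$, so that $zm\le x<3$. Let $a_j=\Prob_G(N=j,\,c=1)$ and $b_j=\Prob_G(N=j)$. Removing a vertex of $A$ from $S$ preserves both independence and the event $c=1$. Double counting therefore gives
\[
(j+1)a_{j+1}\le xa_j,\qquad (j+1)b_{j+1}\le xb_j.
\]
The first inequality yields $a_3\le a_2$ and
\[
\sum_{j\ge2}ja_j\le2a_2+3a_3+3\sum_{j\ge3}a_j\le4\sum_{j\ge2}a_j.
\]
The second says that $b_j\,j!/x^j$ is nonincreasing, so $N$ is stochastically dominated by a Poisson variable of mean $x$. As $a_0=b_0$ and $a_1=b_1$, we obtain
\[
\E[c(4-N)]\ge b_0+3(b_0+b_1)\ge(4+3x)e^{-x}.
\]
The function $(4+3e\tau)e^{-(e-1)\tau}$ is log-concave on $[0,1]$, with endpoint values $4$ and $(4+3e)e^{1-e}>2.1$. Thus $(4+3x)e^{-x}\ge2.1e^{-\tau}\ge2e^{h-\tau}\ge2E_{m-1}$.
\end{proof}

\subsubsection*{Accumulating the Error}
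The next inequality is what one step of the exploration requires.

\begin{lemma}\label{lem:step}
Let $1\le m\le\Delta$, $q\in[0,1)$, $p_0,p_1\in[0,1]$ and $p=qp_1+(1-q)p_0$. If $p_1-p\le(p-E_{m-1})_+$, then
\[
\omega(q)|p_1-p_0|+q\Psi_{m-1}(p_1)+(1-q)\Psi_{m-1}(p_0)\le\Psi_m(p).
\]
\end{lemma}

\begin{proof}
Write $E=E_{m-1}$. If $p_1>p_0$, then $p_1>p$, and so $p>E$. In this case
\[
\omega(q)(p_1-p_0)\le h(1-q)(p_1-p_0)=h(p_1-p)\le h(p-E)=\Psi_m(p)-\Psi_{m-1}(p),
\]
and the concavity of $\Psi_{m-1}$ finishes the proof.

Now let $p_1\le p_0$ and $\sigma=\min(q,h)$. Note that $\Psi_m(p)=\min(p,E_m)-(1-hm)p$ and
\[
\omega(q)(p_0-p_1)-hp=-\sigma p_1-(h-\sigma)p_0.
\]
The claim is therefore equivalent to
\[
q\min(p_1,E)-\sigma p_1+(1-q)\min(p_0,E)-(h-\sigma)p_0\le\min\bigl(p,(1-h)E\bigr).
\]
The left side is at most $(q-\sigma)\min(p_1,E)+(1-q-h+\sigma)\min(p_0,E)$. These two coefficients are nonnegative, sum to $1-h$, and are at most $q$ and $1-q$, respectively. The inequality follows.
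\end{proof}

\begin{lemma}\label{lem:event}
Assume $(\mathsf H_n)$, and let $G$ have width at most $\Delta$ and at most $n$ vertices. For $A$, $\cD$, $m$ and $p$ as above,
\[
|p'-p|\le\eta\bigl(\Psi_m(p)+6\eta hmp\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, then $p'=p\in\{0,1\}$ and $\Psi_0(p)=0$. Otherwise take $w$ from Lemma~\ref{lem:select}, and write $q=q_w$ and $\omega=\omega(q)$. Let $p_1$ and $p_0$ be the conditional probabilities of the event given $w\in S$ and given $w\notin S$. If $q=0$, then $q'=0$ and we set $p_1=p_1'=0$.

These are probabilities of the same kind in $G/w$ and $G-w$, with $A\setminus\{w\}$ in place of $A$. Hence $d_i=|p_i'-p_i|$ satisfies
\[
d_i\le\eta\bigl(\Psi_{m-1}(p_i)+6\eta h(m-1)p_i\bigr)\le2\eta p_i.
\]
We have the identity
\[
p'-p=q'(p_1'-p_1)+(1-q')(p_0'-p_0)+(q'-q)(p_1-p_0).
\]
Since $|q'-q|\le\eta\omega$, it gives
\[
|p'-p|\le qd_1+(1-q)d_0+\eta\omega|p_1-p_0|+\eta\omega(d_0+d_1).
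\]
By Lemma~\ref{lem:step}, the first three terms total at most $\eta\Psi_m(p)+6\eta^2h(m-1)p$. The choice of $w$ ensures $p_1\le2p$, so $\omega p_1\le2hp$. Also $\omega p_0\le h(1-q)p_0\le hp$. Hence the last term is at most $6\eta^2hp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
The statement $(\mathsf H_0)$ is trivial. Assume $(\mathsf H_n)$, and let $v$ be a vertex of a hypergraph $G$ of width at most $\Delta$ on $n+1$ vertices. We may assume that $\{v\}$ is not an edge.

Let $A=N[v]\setminus\{v\}$, and let $\cD$ consist of those $T\subseteq A$ for which $T\cup\{v\}$ contains no edge through $v$. Then the ratio in \eqref{eq:ratio} is $\rho=zp$, where $p=\Prob_{G-v}(S\cap A\in\cD)$. Likewise $\rho'=z'p'$. With $m=|A|$ we have $hm\le a$, and so
\[
\Psi_m(p)\le hm\min(p,E_m)\le\min(ap,1/e).
\]
Put $\mu=\min(\rho,h)$. Then $z\Psi_m(p)\le a\mu$, and $\rho\le3\mu$ because $\rho\le z\le3h$. Lemma~\ref{lem:event} now gives
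\begin{align*}
|\rho'-\rho|&\le|z'|\,|p'-p|+\eta^2\rho\\
&\le\eta\mu\bigl((1+\eta^2)(a+18\eta)+3\eta\bigr)\le\eta\mu(a+22\eta)\le\eta\mu(1-h).
\end{align*}
In particular $|\rho'-\rho|\le\rho$. Thus $|1+\rho'|\ge1$, and $Z_G(z')\ne0$. Finally,
\[
|q_v'-q_v|=\frac{|\rho'-\rho|}{(1+\rho)|1+\rho'|}\le\eta(1-h)\min\bigl(q_v,h(1-q_v)\bigr)\le\eta\,\omega(q_v).\qedhere
\]
\end{proof}

\subsubsection*{The Disk}
Near the origin we use a lattice version of the argument of \cite{HPP}, based on the edge-by-edge recursion of \cite{Gal,BB}.

\begin{lemma}\label{lem:disk}
If $\Delta\ge2$, $|z|\le1/(e\Delta)$ and $G$ has width at most $\Delta$, then $Z_G(z)\ne0$.
\end{lemma}

\begin{proof}
We show by induction on $|V|$ that $Z_G(z)\ne0$ and $|q_v|\le1/(\Delta-1)$ for all $v$. We may assume that no edge contains another and that $\{v\}$ is not an edge. Removing $v$ from the edges through it leaves an antichain $f_1,\dots,f_r$ of nonempty subsets of a set of size $m\le\Delta-1$. Let $G_i$ be $G-v$ with the edges $f_1,\dots,f_{i-1}$ added. Then
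\[
\rho=z\prod_{i=1}^r\bigl(1-\Prob_{G_i}(f_i\subseteq S)\bigr).
\]
By successive conditioning, $\Prob_{G_i}(f_i\subseteq S)$ is zero or a product of $|f_i|$ occupation probabilities in smaller hypergraphs of width at most $\Delta$. The LYM inequality gives
\[
\sum_i(\Delta-1)^{-|f_i|}\le\sum_i\binom{m}{|f_i|}^{-1}\le1.
\]
Hence $|\rho|\le e|z|\le1/\Delta$, and \eqref{eq:ratio} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $0<x<e$, write $x=a^2e$. Then $\eta^2=10^{-4}(1-a)^2\ge10^{-5}(1-x/e)^2$. Thus Proposition~\ref{prop:real} and Lemma~\ref{lem:disk} verify the hypothesis of Lemma~\ref{lem:transfer} for $k=2$ and $\Omega=\cU$. The set $\cU$ is bounded and star-shaped about $0$.
\end{proof}

\section{An expansion for potentials of large arity}\label{sec:arity}

The lattice form of Theorem~\ref{thm:arity} is as follows.

\begin{proposition}\label{prop:arity}
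For each $\zeta_0\in\cS$ there are a neighborhood $\mathcal N$ of $\zeta_0$ and a $k_0$ with the following property. Let $k\ge k_0$, and let $\Delta$ be sufficiently large in terms of $k$ and $\zeta_0$. Then $Z_G(k\zeta/\Delta)\ne0$ for all $\zeta\in\mathcal N$ and all $G$ of width at most $\Delta$ whose edges have size at least $k$.
\end{proposition}

\subsubsection*{Parameters}
There is a $b>0$ with $|\zeta_0|e^b<\Re\zeta_0+b$. Indeed, if $\zeta_0\ne0$, then $b=-\log|\zeta_0|$ works by the definition of $\cS$; if $\zeta_0=0$, any $b$ works. Choose a large integer $L\geq2$, and put $\eps=1/L$ and $b'=(1+\eps)b+2\eps$, so that
\begin{equation}\label{eq:b}
|\zeta|e^{b'}\le\Re\zeta+(1-\eps)b-\eps
\end{equation}
on a neighborhood $\mathcal N\subset\D(0,1)$ of $\zeta_0$. Set
\[
\xi=e^{-\eps^2k}\,kL\,(2e^{b'}k)^L.
\]
Choose $k_0\ge2L$ so that $\xi\le1-e^{-\eps}$ and $2ke^{b+\eps}\xi\le1$ for all $k\ge k_0$.

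For $\zeta\in\mathcal N$, let $z=k\zeta/\Delta$ and $\theta=z/(1+z)$. Define
\[
\gamma=\frac{e^{-(1-\eps)bk/\Delta}}{1-1/\Delta},\qquad \alpha_0=\gamma|1-\theta|,\qquad\alpha_1=\gamma|\theta|e^{b'}.
\]
As $\Delta\to\infty$ with $k$ fixed,
\[
\alpha_0+\alpha_1=1+\frac k\Delta\Bigl(|\zeta|e^{b'}-\Re\zeta-(1-\eps)b+\frac1k\Bigr)+O(\Delta^{-2}).
\]
By \eqref{eq:b}, for all large $\Delta$ we have
\begin{equation}\label{eq:alpha}
\alpha_0+\alpha_1\le1,\qquad\Delta\alpha_1\le2e^{b'}k,\qquad\Delta|\theta|\le2k.
\end{equation}

\subsubsection*{States}
Fix $G$. Let $X\subseteq V$ contain each vertex independently with complex probability $\theta$. That is, $\Prob$ gives the set $X$ weight $\theta^{|X|}(1-\theta)^{|V|-|X|}$. Put
\[
\Xi(U)=\Prob(X\cap U\text{ is independent}),
\]
so that $Z_G(z)=(1+z)^{|V|}\Xi(V)$. We prove by induction on $|U|$ that
\begin{equation}\label{eq:Xi}
|\Xi(U)-\Xi(U\setminus\{v\})|\le|\Xi(U\setminus\{v\})|/\Delta\qquad(v\in U).
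\end{equation}
Since $\Xi(\emptyset)=1$, this implies the proposition.

A \emph{state} consists of disjoint sets $U,P\subseteq V$, a subset $Q\subseteq P$, and a family $\cM$ of edges, each contained in $U\cup P$ and meeting $Q$. One should think of $U$ as unexplored, $P$ as occupied, and $Q$ as the occupied vertices still to be processed. Let $\mathsf A(\cM)$ be the event that $X\cap U$ is independent and $P\cup(X\cap U)$ contains no edge of $\cM$. Define
\[
\Gamma(U,P)=\frac1\Delta\sum_{x\in P}|N[x]\cap U|,\qquad B=|\Xi(U)|\,e^{b\Gamma(U,P)+\eps|Q|}.
\]

\begin{lemma}\label{lem:state}
Suppose \eqref{eq:Xi} holds for all sets of size at most $n$. Then every state with $|U|\le n$ satisfies $|\Prob(\mathsf A(\cM))|\le B$.

Suppose in addition that no edge of $\cM$ lies in $P$, and that $|N[u]\cap P|<(1-\eps)k$ for all $u\in U$. Let $x\in Q$, and let $\cM_0$ consist of the edges of $\cM$ not containing $x$. Then
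\begin{equation}\label{eq:drop}
|\Prob(\mathsf A(\cM))-\Prob(\mathsf A(\cM_0))|\le\xi B.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $2|U|+|Q|$. The first claim is immediate if $\cM$ is empty, or if one of its edges lies in $P$.

\emph{Revealing a set.} Let $\emptyset\ne W\subseteq U$ and $P'\subseteq W$. Given $X\cap W=P'$, the event $\mathsf A(\cM)$ becomes the event of the state
\[
(U\setminus W,\ P\cup P',\ Q\cup P',\ \cM').
\]
Here $\cM'$ consists of the edges that avoid $W\setminus P'$ and either belong to $\cM$, or lie in $U$ and meet $P'$. The induction hypothesis applies to this state. Suppose that
\begin{equation}\label{eq:paid}
\sum_{u\in W}|N[u]\cap(P\cup P')|\ge(1-\eps)k|W|-\eps\Delta|P'|.
\end{equation}
Adding $P'$ to $P$ raises $\Gamma$ by at most $|P'|$. Removing $W$ from $U$ then lowers $\Gamma$ by the left side of \eqref{eq:paid} divided by $\Delta$. Hence
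\[
\Gamma(U\setminus W,P\cup P')\le\Gamma(U,P)+(1+\eps)|P'|-(1-\eps)k|W|/\Delta.
\]
Also $|\Xi(U\setminus W)|\le(1-1/\Delta)^{-|W|}|\Xi(U)|$, by \eqref{eq:Xi}. Thus \eqref{eq:paid} implies
\begin{equation}\label{eq:reveal}
|\Prob(\mathsf A(\cM),\ X\cap W=P')|\le B\,e^{-\eps|P'|}\,\alpha_1^{|P'|}\alpha_0^{|W|-|P'|}.
\end{equation}

If some $u\in U$ has $|N[u]\cap P|\ge(1-\eps)k$, take $W=\{u\}$. Both outcomes satisfy \eqref{eq:paid}, so $|\Prob(\mathsf A(\cM))|\le B(\alpha_0+\alpha_1)\le B$.

It remains to prove \eqref{eq:drop} under the additional hypotheses. This suffices: the induction hypothesis with $Q\setminus\{x\}$ in place of $Q$ gives $|\Prob(\mathsf A(\cM_0))|\le e^{-\eps}B$, and $e^{-\eps}+\xi\le1$.

\emph{Fingerprints.} Let $g\in\cM$ contain $x$, and put $f=g\cap U\ne\emptyset$ and $j=|g\cap P|$. For $u\in f$ we have $g\cap P\subseteq N[u]$. Hence $1\le j<(1-\eps)k$ and $|f|>\eps k$. For nonempty $T\subseteq f$, define
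\[
W(j,T)=\{u\in U : |N[u]\cap P|\ge j,\ T\subseteq N[u]\}.
\]
This set contains $f$ and has at most $\Delta$ elements. We can choose $T$ with $|T|\le L$ so that
\begin{equation}\label{eq:finger}
|W(j,T)\setminus N[w]|\le\eps\Delta\qquad\text{for all }w\in f.
\end{equation}
To do so, start with one vertex of $f$ and repeatedly add a vertex $w$ violating \eqref{eq:finger}. Each addition removes more than $\eps\Delta$ elements from $W(j,T)$, so there are fewer than $L$ additions. Fix such a $T$, and give $g$ the label $(j,T)$.

\emph{Expansion.} Partition $\cM\setminus\cM_0$ by labels into classes $\cM_1,\dots,\cM_r$. Let $\mathsf F_i$ be the event that $P\cup(X\cap U)$ contains an edge of $\cM_i$. Splitting according to the first $\mathsf F_i$ that occurs gives
\[
\Prob(\mathsf A(\cM_0))-\Prob(\mathsf A(\cM))=\sum_{i=1}^r\Prob\bigl(\mathsf A(\cM_0\cup\dots\cup\cM_{i-1})\cap\mathsf F_i\bigr).
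\]
Let $\cM_i$ have label $(j,T)$, and reveal $W=W(j,T)$. The event $\mathsf F_i$ is determined by $P'=X\cap W$. If it occurs, then $P'\supseteq f=g\cap U$ for some $g\in\cM_i$. In that case $T\subseteq P'$ and $|P'|>\eps k$. Moreover, by \eqref{eq:finger},
\[
\sum_{u\in W}|N[u]\cap(P\cup P')|\ge j|W|+\sum_{w\in f}|W\cap N[w]|\ge k|W|-\eps\Delta|f|,
\]
so \eqref{eq:paid} holds. Apply \eqref{eq:reveal} to the family $\cM_0\cup\dots\cup\cM_{i-1}$, and sum over these outcomes $P'$. Since $\alpha_0+\alpha_1\le1$, the $i$th term has modulus at most $Be^{-\eps^2k}\alpha_1^{|T|}$.

There are at most $k$ values of $j$. Since $T\subseteq N[x]$, there are at most $\Delta^t$ choices of $T$ of size $t$. By \eqref{eq:alpha}, the whole sum has modulus at most
\[
Be^{-\eps^2k}\,k\sum_{t=1}^L(\Delta\alpha_1)^t\le\xi B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arity}]
Assume \eqref{eq:Xi} for sets of size at most $n$. Let $|U|=n$ and $v\notin U$. Take $P=Q=\{v\}$, and let $\cM$ consist of the edges through $v$ that lie in $U\cup\{v\}$. Then
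\[
\Xi(U\cup\{v\})-\Xi(U)=\theta\bigl(\Prob(\mathsf A(\cM))-\Prob(\mathsf A(\emptyset))\bigr).
\]
Since $(1-\eps)k>1$, we may apply \eqref{eq:drop} with $x=v$. Here $B\le e^{b+\eps}|\Xi(U)|$, so the right side has modulus at most
\[
\frac{2k}{\Delta}\,\xi e^{b+\eps}|\Xi(U)|\le\frac{|\Xi(U)|}{\Delta}.
\]
This proves \eqref{eq:Xi} for sets of size $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arity}]
For nonzero $\zeta\in\overline{\cS}$, the function $t\mapsto|t\zeta e^{1-t\zeta}|$ is strictly increasing on $[0,1]$. Hence $\cS$ is star-shaped, and $s\overline{\cS}$ is a compact subset of $\cS$. Cover it by finitely many neighborhoods from Proposition~\ref{prop:arity}, take the largest $k_0$, and apply Lemma~\ref{lem:transfer} with $\Omega=sk\,\cS$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:transfer}}\label{apx:transfer}

Since $\Omega$ is open, in proving that $Z_{\Lambda,\phi}(\lambda)\neq0$ we may increase $C$ slightly. So we may assume that a majorant $J$ satisfies $\sup_x\int J(x,y)\,\nu(\mathrm dy)=C'<C$.

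Sample $x_1,\dots,x_n$ independently from $\nu|_\Lambda/\nu(\Lambda)$. Given these points, make each nonempty $S\subseteq[n]$ an edge independently with probability $1-e^{-\phi_{|S|}(\V x_S)}$. Delete the vertices that form singleton edges, together with all edges through them; this does not change the independent sets. Call the result $G_n$. Its edges have size at least $k$, and it is a graph if $\phi$ is a pair potential. Put $\Delta_n=Cn/\nu(\Lambda)$.

A vertex $j\ne i$ can lie in $N[i]$ only if $\{i,j\}$ was made an edge or $J(x_i,x_j)=1$. Given $x_i$, these events are independent as $j$ varies, and each has probability at most $C'/\nu(\Lambda)$. By Hoeffding's inequality and a union bound, $G_n$ has width at most $\Delta_n$ with probability tending to one.

Let $I_m$ be the number of independent sets of size $m$. Then
\[
\E I_m=\binom nm\nu(\Lambda)^{-m}\int_{\Lambda^m}e^{-H}\,\mathrm d\nu^m.
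\]
The indicators that two disjoint sets are independent sets are independent random variables, so $\operatorname{Var}I_m=O_m(n^{2m-1})$. Thus each coefficient of the polynomial $Z_{G_n}(C\lambda/\Delta_n)$ in $\lambda$ converges in probability to the corresponding coefficient of $Z_{\Lambda,\phi}(\lambda)$. The $m$th coefficient is always at most $\nu(\Lambda)^m/m!$.

We can therefore choose a deterministic sequence of realizations, of widths at most $\Delta_n\to\infty$, along which $Z_{G_n}(C\lambda/\Delta_n)\to Z_{\Lambda,\phi}(\lambda)$ locally uniformly on $\C$. The limit is entire and equals $1$ at $0$. By Hurwitz's theorem it has no zeros with $C\lambda\in\Omega$.

Now suppose that $\Omega$ is bounded and star-shaped. The function
\[
F(\zeta)=\frac{C}{\nu(\Lambda)}\log Z_{\Lambda,\phi}(\zeta/C)
\]
is analytic on $\Omega$ and has $F(0)=0$. Repulsiveness gives $\Re F(\zeta)\le|\zeta|$. Map $\Omega$ conformally to the unit disk, fixing $0$. The Borel--Carath\'eodory inequality then bounds $|F|$ on each compact $K\subset\Omega$ in terms of $K$ and $\Omega$ alone. \qed

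\section{Zeros for Generic Repulsive Potentials}\label{apx:sharp}

In this appendix the metric measure space is allowed to vary, as it is in the sharpness result of \cite{HPP}. Call a repulsive potential \emph{normalized} if it has range $1$ and $B_1\le1$. Such a potential has $C_\phi\le1$.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item Zeros of partition functions of normalized pair potentials accumulate at $e$ and at $-1/e$.
\item Let $\mathcal N$ be a neighborhood of a point of $\partial\cS$. For every large $k$, some normalized potential whose only nonzero term is $\phi_k$ has a partition function with a zero in $k\mathcal N$.
\item Let $\lambda_*=(-1+3i)/2$. Some neighborhood of the segment $[0,\lambda_*]$ is zero-free for all repulsive pair potentials with $C_\phi\le1$. However, zeros for normalized potentials with only two- and three-body terms accumulate at $\lambda_*$.
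\end{enumerate}
\end{proposition}

We use a variant of the embedding of hypergraphs in \cite{HPP}. Let $G$ have width at most $\Delta$. Set $\X=V\times[0,1]$, and give each cell $\{v\}\times[0,1]$ Lebesgue measure divided by $\Delta$. Use the Euclidean distance within a cell, distance $1$ between cells whose vertices share an edge, and distance $2$ otherwise. Let $\phi=\infty$ on pairs in a common cell, and on tuples whose vertices are distinct and form an edge. Let $\phi=0$ elsewhere. Then $\phi$ is normalized and
\begin{equation}\label{eq:embed}
Z_{\X,\phi}(\lambda)=Z_G(\lambda/\Delta).
\end{equation}

\begin{proof}[Proof of (1) and (2)]
For $D\ge3$, zeros of independence polynomials of graphs of maximum degree $D$ accumulate at $-(D-1)^{D-1}/D^D$ \cite{She,SS} and at $(D-1)^{D-1}/(D-2)^D$ \cite{PR}. Apply \eqref{eq:embed} with $\Delta=D+1$ and let $D\to\infty$. This proves (1).

For (2), take $\X=\Lambda=[0,1]$ and $\phi_k\equiv\infty$. Then $Z_{\Lambda,\phi}(k\zeta)=\sum_{j<k}(k\zeta)^j/j!$. By Szeg\H{o}'s theorem \cite{Sze}, every neighborhood of a point of $\partial\cS$ contains zeros of this polynomial for all large $k$.
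\end{proof}

\begin{proof}[Proof of (3)]
For pair potentials we use a trapping region, in the manner of \cite{BCSV}. Let $\lambda=re^{i\varphi}$, where $\varphi=\pi/2+\beta$ and $0<\beta<\pi/4$. Suppose that
\[
\kappa:=re^{2\beta\tan\beta}\cos\beta<\varphi.
\]
This is an open condition. It holds on $(0,\lambda_*]$, since $\kappa<1.86$ and $\varphi>1.89$ at $\lambda_*$. Let $\Sigma$ be the closed sector $0\le\arg w\le\varphi$.

We claim that for large $\Delta$, locally uniformly in $\lambda$, the following holds at $z=\lambda/\Delta$. In every graph of width at most $\Delta$, each ratio $\rho$ in \eqref{eq:ratio} lies in $\Sigma$ and has $\Im\rho\le\kappa/\Delta$. In particular $\rho\ne-1$.

We argue by induction on the number of vertices. Deleting the neighbors of $v$ one at a time gives $\rho=ze^{-w}$, where $w=\sum_j\log(1+\rho_j)$ is a sum over fewer than $\Delta$ ratios in smaller graphs. Each term
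\[
\log(1+\rho_j)=\int_0^1\frac{\rho_j}{1+t\rho_j}\,\mathrm dt
\]
lies in $\Sigma$. Since $\Re\rho_j\ge-\kappa/\Delta$, its imaginary part is at most $\kappa/(\Delta-\kappa)\le\varphi/\Delta$. So $w\in\Sigma$ and $y=\Im w\in[0,\varphi]$. It follows that $\rho\in\Sigma$ and
\[
\Delta\Im\rho\le re^{y\tan\beta}\cos(\beta-y)\le\kappa,
\]
the middle expression being largest at $y=2\beta$. This proves the claim. Lemmas~\ref{lem:transfer} and~\ref{lem:disk} now give the first assertion.

For the second, fix $s,t,u>0$ with $s<1$ and $t+u<1$, and let $\Delta$ be a large integer. We build a hypergraph in three stages.
\begin{itemize}
\item $G_1$ has a root and $\Delta-2$ other vertices. Its edges are all triples containing the root.
\item $G_2$ has a new root, joined by edges of size two to the roots of $\lfloor s\Delta\rfloor$ disjoint copies of $G_1$.
\item $G_3$ is a complete graph on $\lfloor t\Delta\rfloor$ vertices, each joined to the roots of its own $\lfloor u\Delta\rfloor$ copies of $G_2$.
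\end{itemize}
The width of $G_3$ is at most $\Delta$. At $z=\lambda/\Delta$, the ratios at the roots of $G_1$ and $G_2$ are
\[
\rho_1=\frac{z(1+(\Delta-2)z)}{(1+z)^{\Delta-2}},\qquad\rho_2=z(1+\rho_1)^{-\lfloor s\Delta\rfloor}.
\]
Moreover, $Z_{G_3}$ is a power of $Z_{G_2}$ times $1+\lfloor t\Delta\rfloor z(1+\rho_2)^{-\lfloor u\Delta\rfloor}$. As $\Delta\to\infty$, this last factor converges locally uniformly to
\[
F(\lambda)=1+t\lambda\exp\bigl(-u\lambda e^{-s\psi(\lambda)}\bigr),\qquad\psi(\lambda)=\lambda(1+\lambda)e^{-\lambda}.
\]
Take $t=0.3$. Then $F(\lambda_*)=0$ provided that $ue^{-s\psi(\lambda_*)}=\log(-t\lambda_*)/\lambda_*$, with the principal logarithm. To four decimal places,
\[
\psi(\lambda_*)=-\tfrac52e^{-\lambda_*}\approx-0.2916+4.1115i,\qquad
\frac{\log(-t\lambda_*)}{\lambda_*}\approx0.9201\,e^{-4.0016i}.
\]
Matching arguments and then moduli gives an exact solution with $s\in(0.97,0.98)$ and $u\in(0.690,0.695)$. These values satisfy $s<1$ and $t+u<1$. Since $F(0)=1$, Hurwitz's theorem yields zeros of $Z_{G_3}(\lambda/\Delta)$ tending to $\lambda_*$. Now apply \eqref{eq:embed}.
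\end{proof}

\end{document}
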